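\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\bf C}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\off}[1]{#1^{\mathrm{off}}}
\newcommand{\diag}[1]{#1^{\mathrm{d}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the $L^2$ estimates for the scattering map of a
two-dimensional first order system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Brown's theorem on the scattering map for the
system $\partial_{\bar x}\psi^1=q^1\psi^2$, $\partial_x\psi^2=q^2\psi^1$:
near zero in $L^2$ the map is Lipschitz, is inverted by the
$\bar\partial$-method, and satisfies a Plancherel identity for
symmetric potentials. The proof is self-contained apart from the
Hausdorff--Young and Hardy--Littlewood--Sobolev inequalities. It works on
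the ball of radius $\sqrt\pi$, which contains Brown's ball of radius
$\sqrt2$.
\end{abstract}

Our subject is the scattering map $Q\to S$ of the planar system
\begin{equation}\label{sys}
D\psi=Q\psi,\qquad
D=\begin{pmatrix}\partial_{\bar x}&0\\0&\partial_x\end{pmatrix},\qquad
Q=\begin{pmatrix}0&q^1\\q^2&0\end{pmatrix}.
\end{equation}
Its theory for smooth, decaying potentials is due to Fokas and Ablowitz
\cite{FA}, Beals and Coifman \cite{BC} and Sung \cite{Sung}. It includes
an inversion formula and, when $Q=\pm Q^*$, the identity
\begin{equation}\label{nlp}
\int_\C|S|^2\,d\mu=\int_\C|Q|^2\,d\mu .
\end{equation}
Here $\mu$ is Lebesgue measure and $|F|^2=\sum|F^{jl}|^2$. Brown's theorem
\cite[Theorem 2]{Brown} states that the scattering map and its inverse
extend continuously to the ball $\|Q\|_2<\sqrt2$, and that the inversion
formula and (\ref{nlp}) persist there. We give a simpler proof of all
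three statements.

The map linearizes the Davey--Stewartson II equation and is a tool in the
inverse conductivity problem \cite{BU}, so its continuity has been
studied several times. Brown expands $S$ in a series of multi-linear
forms and bounds them by induction along an infinite sequence of
exponents. He takes the inversion formula from Sung's papers. The forms
were estimated again by Nie and Brown \cite{NB}, using matroid polytopes
and multi-linear interpolation, and by Christ \cite[Appendix A]{Perry},
using Brascamp--Lieb theory. The work closest to ours is that of Nachman,
Regev and Tataru \cite{NRT} (see also \cite{PerryNotes}), who treat all
$Q=Q^*$ in $L^2$, with no restriction on size. They avoid the
multi-linear forms by proving a pointwise maximal function bound for
fractional integrals, through a Littlewood--Paley decomposition, and then
a theorem on pseudo-differential operators with rough symbols. We will
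need none of these tools.

The radius $\sqrt2$ calls for a separate argument, and the later proofs do
not address it. In the arXiv version of \cite{Brown} it comes from taking
the norm of $f\to|x|^{-1}*f$, from $L^{4/3}$ to $L^4$, to be $\pi$.
Lieb's formula \cite{LiebHLS} gives $2\sqrt\pi$, which is larger. The
value is attained at $(1+|x|^2)^{-3/2}$, whose image is
$2\pi(1+|x|^2)^{-1/2}$. With this constant the argument of \cite{Brown}
reaches only the radius $\sqrt{\pi/2}$. We recover the stated radius by
using the cancellation in the Cauchy kernel.

To define the two maps we use the conventions of \cite{BC,Brown}. Let
$$
Pf(x)=\frac1\pi\int_\C\frac{f(y)}{x-y}\,d\mu(y),\qquad
\bar Pf=\overline{P\bar f},\qquad
G=\begin{pmatrix}P&0\\0&\bar P\end{pmatrix},
$$
so that $G$ inverts $D$. Write $\diag f$ and $\off f$ for the diagonal
and off-diagonal parts of a matrix, and $1$ for the identity. Put
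$$
A(x,z)=\begin{pmatrix}\exp(ix\bar z+i\bar xz)&0\\
0&\exp(-ixz-i\bar x\bar z)\end{pmatrix},\qquad
{\cal J}f=\begin{pmatrix}0&-if^{12}\\ if^{21}&0\end{pmatrix},
$$
and $E_zf=\diag f+A(\cdot,z)^{-1}\off f$. For small $Q$ in the Schwartz
class ${\cal S}$, the scattering data $S=\bS(Q)$ are given by
\begin{equation}\label{direct}
m=1+E_z^{-1}GE_z(Qm),\qquad
S(z)=-\frac1\pi{\cal J}\int_\C E_z(Qm)\,d\mu(x),
\end{equation}
where $m(\cdot,z)-1\in L^4$. In the other direction, for small
off-diagonal $S\in{\cal S}$, set $Tm(x,z)=m(x,\bar z)S(z)A(x,-\bar z)$.
Then $Q=\bQ(S)$ is given by
\begin{equation}\label{inverse}
m=1+P(Tm),\qquad Q(x)=\frac1\pi{\cal J}\int_\C Tm\,d\mu(z),
\end{equation}
where now $P$ acts in $z$ and $m(x,\cdot)-1\in L^4$.

The plan is to solve for $m-1$ in the single space $L^4(\C^2)$, treating
the two variables together. The nonlinear part of $S$ is then an integral
of $Q$ against two functions in this space, and H\"older's inequality
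puts it in $L^2$. Since the space is symmetric in the two variables, it
also gives the inversion formula and (\ref{nlp}) with little further
work.

Besides the Hausdorff--Young inequality, we use the
Hardy--Littlewood--Sobolev inequality \cite{Stein}: convolution with
$|x|^{-\sigma}$ is bounded from $L^p(\C)$ to $L^r(\C)$ if $0<\sigma<2$,
$1<p<r<\infty$ and $1/r=1/p+\sigma/2-1$. In particular $P$ maps $L^{4/3}$
to $L^4$. The first lemma bounds its norm, and serves only to fix the
radius. A reader content with some neighborhood of zero may skip it.

\begin{lemma}\label{cauchy}
For $f\in L^{4/3}(\C)$ we have $\|Pf\|_4\le\sqrt{2/\pi}\,\|f\|_{4/3}$.
\end{lemma}

Seo \cite{Seo} has recently shown, by a variational argument, that the
best constant is $2/\pi$. The weaker bound has a quick proof from the
weighted estimate of Carleman and H\"ormander \cite{Hormander}. The
inequality $\|W\|\le1$ below is a planar form of B\"ar's eigenvalue bound
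for the Dirac operator on the sphere \cite{Bar}; see \cite{JL} for the
use of H\"ormander's method in such bounds.

\begin{proof}
Let $f,g\in C_0^\infty(\Omega)$, where $\Omega$ is a disc, with
$\|f\|_{4/3}=\|g\|_{4/3}=1$, and let $0<\lambda<\sqrt{\pi/2}$. It
suffices to show that $|\int g\,Pf\,d\mu|\le1/\lambda$. Since
$2\lambda^2<\pi$, we can choose $w\in C_0^\infty(\C)$, positive on
$\bar\Omega$, with
$$
w\ge\lambda\max(|f|,|g|)^{2/3},\qquad
\theta:=\frac1\pi\int_\C w^2\,d\mu<1 .
$$
Let $\phi=\pi^{-1}\log|x|*w^2$ and $h=\exp\phi$. Then
$2\phi_{x\bar x}=w^2$ and $h=O(|x|^\theta)$ at infinity. The operator
$Y=h\partial_{\bar x}h^{-1}=\partial_{\bar x}-\phi_{\bar x}$ satisfies
$Y^*Y-YY^*=2\phi_{x\bar x}=w^2$. Testing this identity on $hu$ gives
$$
\|whu\|_2\le\|h\,\partial_{\bar x}u\|_2,\qquad u\in C_0^\infty(\C).
$$
Take $u=\chi(x/R)Pv$, where $v\in C_0^\infty(\Omega)$ and $\chi$ is a
cutoff equal to $1$ near $0$. As $Pv=O(1/|x|)$, the term in which
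$\chi$ is differentiated has norm $O(R^{\theta-1})$. Letting $R\to\infty$
we get $\|whPv\|_2\le\|hv\|_2$. So $whPh^{-1}$ has norm at most $1$ on
$L^2(\Omega)$, and so does its complex conjugate $wh\bar Ph^{-1}$.

On $L^2(\Omega)$ let $W=w^{1/2}Pw^{1/2}$, so that
$W^*=-w^{1/2}\bar Pw^{1/2}$. With $\rho=w^{1/2}h$, which is bounded above
and below on $\Omega$,
$$
\rho\,W^*W\rho^{-1}=-(wh\bar Ph^{-1})(whPh^{-1}).
$$
Thus the self-adjoint operator $W^*W$ has spectral radius at most $1$,
and $\|W\|\le1$. It follows that
\[
\Big|\int_\C g\,Pf\,d\mu\Big|\le
\|w^{-1/2}f\|_{L^2(\Omega)}\|w^{-1/2}g\|_{L^2(\Omega)}\le1/\lambda .
\qedhere
\]
\end{proof}

Here is the theorem. Brown's statement has $\sqrt2$ in place of
$\sqrt\pi$, and is contained in it.

\begin{theorem}\label{main}
Let $N=\{F\in L^2(\C):\diag F=0,\ \|F\|_2<\sqrt\pi\}$. The maps $\bS$ and
$\bQ$ are well defined on ${\cal S}\cap N$ and extend to maps from $N$
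into $L^2$ that are Lipschitz on each ball $\|F\|_2\le r<\sqrt\pi$.
If $Q$ and $\bS(Q)$ belong to $N$, then $\bQ(\bS(Q))=Q$. If $S$ and
$\bQ(S)$ belong to $N$, then $\bS(\bQ(S))=S$. If $Q\in N$ and
$Q=\pm Q^*$, then (\ref{nlp}) holds with $S=\bS(Q)$.
\end{theorem}

As in \cite{Sung,NRT}, it helps to normalize so that the direct and
inverse maps coincide. Put $z=ik$ and
$$
e=e(x,k)=\exp(x\bar k-\bar xk),\qquad
V_Q(x,k)=\begin{pmatrix}0&\bar eq^1\\eq^2&0\end{pmatrix}.
$$
Note that $|e|=1$ and $e(k,x)=\bar e(x,k)$. For $Q\in{\cal S}\cap N$,
consider the problem
\begin{equation}\label{phi}
n=1+G(V_Qn),\qquad
\Phi(Q)(k)=\frac1\pi\int_\C\off{(V_Qn)}\,d\mu(x),
\end{equation}
with $n(\cdot,k)-1\in L^4$. We name the entries by
$$
n=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad
\Sigma=\Phi(Q)=\begin{pmatrix}0&s^1\\s^2&0\end{pmatrix},
$$
and then (\ref{phi}) reads
\begin{align}
\beta&=P(\bar eq^1\delta),&\delta&=1+\bar P(eq^2\beta),&
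s^1&=\frac1\pi\int_\C\bar eq^1\delta\,d\mu(x),\label{col2}\\
\gamma&=\bar P(eq^2\alpha),&\alpha&=1+P(\bar eq^1\gamma),&
s^2&=\frac1\pi\int_\C eq^2\alpha\,d\mu(x).\label{col1}
\end{align}
Complex conjugation exchanges these two lines. We therefore have the
symmetries
\begin{equation}\label{sym}
\begin{aligned}
Q\to Q^*&:\quad(\alpha,\beta,\gamma,\delta,\Sigma)\to
(\bar\delta,\bar\gamma,\bar\beta,\bar\alpha,\Sigma^*),\\
Q\to-Q&:\quad(\alpha,\beta,\gamma,\delta,\Sigma)\to
(\alpha,-\beta,-\gamma,\delta,-\Sigma).
\end{aligned}
\end{equation}
For any matrix function $n(x,k)$ with these entries, define
$$
\tilde n(k,x)=\begin{pmatrix}\delta&e\beta\\\bar e\gamma&\alpha
\end{pmatrix}(x,k).
$$
Applying this operation twice returns $n$. The operators $D$ and $G$
always act in the first variable, which for $\tilde n$ is $k$.

To compare (\ref{phi}) with (\ref{direct}) and (\ref{inverse}), substitute
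$$
m^{11}(x,\bar z)=\alpha,\quad m^{12}(x,z)=e\beta,\quad
m^{21}(x,\bar z)=\bar e\gamma,\quad m^{22}(x,z)=\delta,
$$
and define a unitary map $S=U\Sigma$ by $S^{12}(z)=is^1(k)$ and
$S^{21}(\bar z)=-is^2(k)$. Since $A^{11}(x,z)=e$ and
$A^{22}(x,\bar z)=\bar e$, the equations (\ref{direct}) become
(\ref{col2}) and (\ref{col1}). In (\ref{inverse}), the second column of
$Tm(x,z)$ becomes $is^1(e\alpha,\gamma)$ and the first column of
$Tm(x,\bar z)$ becomes $-is^2(\beta,\bar e\delta)$. The factors $\pm i$
cancel those in ${\cal J}$, and those in $1/(z-z')=-i/(k-k')$ and its
conjugate. So (\ref{inverse}) becomes
$\tilde n=1+G(V_\Sigma\tilde n)$ and $Q=\Phi(\Sigma)$. In short,
\begin{equation}\label{reduce}
\bS=U\Phi,\qquad\bQ=\Phi U^{-1},
\end{equation}
and it is enough to study $\Phi$.

Let $X=L^4(\C^2)$; a matrix is normed in $X$ by its largest entry. The
Fourier transform $\hat f(k)=\pi^{-1}\int\bar ef\,d\mu(x)$ is unitary on
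$L^2$, and $\|\hat f\|_4\le\|f\|_{4/3}$ by the Hausdorff--Young
inequality. The next lemma is the only estimate in which the oscillation
of $e$ matters.

\begin{lemma}\label{key}
For $f\in{\cal S}$, each of $P(ef)$, $P(\bar ef)$, $\bar P(ef)$ and
$\bar P(\bar ef)$ has norm at most $C\|f\|_2$ in $X$. Hence these
expressions extend to bounded linear maps from $L^2$ to $X$.
\end{lemma}

\begin{proof}
For fixed $x$, the function $k\to P(\bar ef)(x,k)$ is the Fourier
transform of $y\to f(y)/(x-y)$. Therefore
$$
\int_{\C^2}|P(\bar ef)|^4\,d\mu(x,k)\le
\int_\C\left(\int_\C\frac{|f(y)|^{4/3}}{|x-y|^{4/3}}\,d\mu(y)\right)^3
d\mu(x)\le C\|f\|_2^4 .
$$
The last step is the Hardy--Littlewood--Sobolev inequality with
$\sigma=4/3$, $p=3/2$ and $r=3$. Conjugation and the change $k\to-k$ give
the other three cases.
\end{proof}

The estimate also follows from the pointwise bound of
\cite[Corollary 2.2]{NRT}. The argument above is Lieb's method for
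ambiguity functions \cite{LiebAmb}, with Young's inequality replaced by
its weak form; see \cite{LLYZ} for Lorentz space estimates of this kind.
In the next proof we move a Cauchy transform onto the factor $\bar ef$, a
device that we take from the proof of \cite[Theorem 2.3]{NRT}.

\begin{lemma}\label{lip}
For $Q\in N$, there is exactly one $n=n_Q$ with $n-1\in X$ and $Dn=V_Qn$
in the sense of distributions on $\C^2$. The operator
$$
B_Qf(k)=\frac1\pi\int_\C\bar ef\delta\,d\mu(x),\qquad f\in{\cal S},
$$
is bounded on $L^2$. The map $\Phi$ is well defined on ${\cal S}\cap N$
and extends to $N$, with $s^1=B_Qq^1$. Both $n_Q-1\in X$ and
$\Phi(Q)\in L^2$ are Lipschitz functions of $Q$ on each ball
$\|Q\|_2\le r<\sqrt\pi$.
\end{lemma}

\begin{proof}
For $q\in L^2$ and $u\in X$, H\"older's inequality and Lemma
\ref{cauchy}, applied for each $k$, give
$\|P(\bar equ)\|_X\le\sqrt{2/\pi}\,\|q\|_2\|u\|_X$, and likewise for
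$\bar P(equ)$. So $GV_Q$ is a bounded operator on $X$ which depends
linearly and boundedly on $Q$. Its square acts on each entry as
$P\bar eq^1\bar Peq^2$ or $\bar Peq^2P\bar eq^1$, and hence
\begin{equation}\label{small}
\|(GV_Q)^2\|\le\frac2\pi\|q^1\|_2\|q^2\|_2\le\frac1\pi\|Q\|_2^2<1 .
\end{equation}
Thus $(1-GV_Q)^{-1}=(1+GV_Q)\sum_{j\ge0}(GV_Q)^{2j}$ is uniformly bounded
for $\|Q\|_2\le r$. By the resolvent identity it is Lipschitz in $Q$
there. Lemma \ref{key} says that $Q\to GV_Q1$ is bounded and linear from
$L^2$ to $X$. Therefore
$$
n_Q-1=(1-GV_Q)^{-1}GV_Q1
$$
is Lipschitz in $Q$, and $n_Q$ solves $Dn=V_Qn$. If $Q\in{\cal S}$, the
same series converges in $L^4(\C)$ for every $k$. So (\ref{phi}) has a
unique solution, which is $n_Q$, and the integral defining $\Phi(Q)$
converges absolutely.

For uniqueness, suppose $u\in X$ and $Du=V_Qu$. Then $u-GV_Qu$ lies in
$X$ and is annihilated by $D$. After mollification on $\C^2$, its entries
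vanish at infinity and are holomorphic or anti-holomorphic in $x$. By
Liouville's theorem $u=GV_Qu$, and so $u=0$.

Now let $f\in{\cal S}$. We insert $\delta=1+\bar P(eq^2\beta)$ in $B_Qf$
and move $\bar P$ to the other factor:
\begin{equation}\label{move}
B_Qf(k)=\hat f(k)-\frac1\pi\int_\C\bar P(\bar ef)\,eq^2\beta\,d\mu(x).
\end{equation}
Fubini's theorem applies because $f$ and $q^2\beta(\cdot,k)$ are in
$L^{4/3}$ for almost every $k$. The last integral is at most
$\|\bar P(\bar ef)(\cdot,k)\|_4\|q^2\|_2\|\beta(\cdot,k)\|_4$ in absolute
value. By the Cauchy--Schwarz inequality in $k$ and Lemma \ref{key}, its
$L^2$ norm is at most
$$
\|\bar P(\bar ef)\|_X\|q^2\|_2\|\beta\|_X\le
C\|f\|_2\|q^2\|_2\|\beta\|_X .
$$
This bound holds for arbitrary $q^2\in L^2$ and $\beta\in X$, and the
integral is linear in each of $f$, $q^2$ and $\beta$. Since $\beta$ is
Lipschitz in $Q$, so is $B_Q$ as an operator on $L^2$, and so is
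$s^1=B_Qq^1$. The entry $s^2$ is covered by (\ref{sym}).
\end{proof}

By continuity, (\ref{sym}) holds throughout $N$. We also need the
$\bar\partial$-equation of \cite{FA,BC}, and we include the classical
computation.

\begin{lemma}\label{dbar}
If $Q\in N$ and $\Sigma=\Phi(Q)$, then
$D\tilde n_Q=V_\Sigma\tilde n_Q$ in the sense of distributions on $\C^2$.
\end{lemma}

\begin{proof}
Written out, the assertion is that
\begin{equation}\label{four}
\partial_{\bar k}(e\beta)=s^1e\alpha,\quad
\partial_{\bar k}\delta=s^1\gamma,\quad
\partial_k(\bar e\gamma)=s^2\bar e\delta,\quad
\partial_k\alpha=s^2\beta .
\end{equation}
By (\ref{sym}) it suffices to prove the first two equations. By Lemma
\ref{lip} they are preserved under limits in $N$, so we may assume
$Q\in C_0^\infty$. Let $\Omega$ be any disc containing the support of
$Q$, and define operators on $L^4(\Omega)$ by
$$
Kf=eP(\bar eq^1f),\qquad Lf=\bar P(q^2f).
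$$
As in (\ref{small}), $\|KL\|<1$ for every $k$. Equations (\ref{col2}) and
(\ref{col1}) give
$$
(1-KL)(e\beta)=K1,\quad\delta=1+L(e\beta),\quad
(1-KL)(e\alpha)=e,\quad\gamma=L(e\alpha).
$$
The operator $L$ does not depend on $k$, and the kernel of $K$ is
$$
\frac{e(x-y,k)\,q^1(y)}{\pi(x-y)} .
$$
Its $k$-derivatives of each positive order are bounded on
$\Omega\times\Omega$, uniformly in $k$. So $K$ is smooth in $k$ in the
operator norm, and $e\beta$ is a smooth function of $k$ with values in
$L^4(\Omega)$. Applying $\partial_{\bar k}$ to the kernel cancels the
factor $x-y$, whence $(\partial_{\bar k}K)\delta=s^1e$. Differentiating
$(1-KL)(e\beta)=K1$ now gives
$$
(1-KL)\,\partial_{\bar k}(e\beta)=(\partial_{\bar k}K)(1+L(e\beta))
=s^1e=(1-KL)(s^1e\alpha).
$$
This proves the first equation of (\ref{four}), and applying $L$ to that
equation proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
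The extension and the Lipschitz estimates follow from (\ref{reduce}) and
Lemma \ref{lip}.

Both inversion formulas follow from (\ref{reduce}) if we show that
$\Phi(\Sigma)=Q$ whenever $Q$ and $\Sigma=\Phi(Q)$ are in $N$. We have
$\tilde n_Q-1\in X$, so Lemma \ref{dbar} and the uniqueness in Lemma
\ref{lip} give
\begin{equation}\label{swap}
n_\Sigma=\tilde n_Q .
\end{equation}
Hence $\tilde n_\Sigma=n_Q$, and Lemma \ref{dbar} applied to $\Sigma$
says that $Dn_Q=V_{\Phi(\Sigma)}n_Q$. But also $Dn_Q=V_Qn_Q$. If $p^1$
and $p^2$ are the entries of $\Phi(\Sigma)-Q$, it follows that
$$
p^1(x)\delta(x,k)=p^2(x)\alpha(x,k)=0\qquad\mbox{almost everywhere}.
$$
For almost every $x$, the functions $\delta(x,\cdot)$ and
$\alpha(x,\cdot)$ lie in $1+L^4(\C)$ and so are not zero. Therefore
$p^1=p^2=0$.

Finally, let $Q=\pm Q^*$. By (\ref{sym}), $\alpha=\bar\delta$ and
$\Sigma=\pm\Sigma^*$. Suppose first that $\Sigma\in N$. The kernel of
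$B_Q$ is $\bar e\delta/\pi$, and by (\ref{swap}) the kernel of $B_\Sigma$
is $e\alpha/\pi=e\bar\delta/\pi$. Testing on Schwartz functions shows
that $B_\Sigma=B_Q^*$. Since $s^1=B_Qq^1$ and, by inversion,
$q^1=B_\Sigma s^1$,
$$
\|s^1\|_2^2=\langle B_Qq^1,s^1\rangle
=\langle q^1,B_\Sigma s^1\rangle=\|q^1\|_2^2 .
$$
As $|s^2|=|s^1|$ and $|q^2|=|q^1|$, this gives $\|\Sigma\|_2=\|Q\|_2$.

It remains to see that $\Sigma$ does lie in $N$. The continuous function
$t\to\|\Phi(tQ)\|_2$ on $[0,1]$ starts at $0$, and we have just shown
that it equals $t\|Q\|_2$ whenever it is less than $\sqrt\pi$. It
therefore takes no value in $(\|Q\|_2,\sqrt\pi)$, and so never exceeds
$\|Q\|_2$. Thus $\Sigma\in N$. Since $U$ is unitary, (\ref{nlp}) follows.
\end{proof}

As in \cite{Brown}, the theorem applies to the Davey--Stewartson II
equation. For suitable smooth initial data $Q_0=\pm Q_0^*$, the solution
is the upper right entry of
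\begin{equation}\label{ds}
Q(t)=\bQ\big(\exp(4itz^1z^2)\,\bS(Q_0)\big),\qquad z=z^1+iz^2;
\end{equation}
see \cite{BC,Sung}. The multiplier has modulus one, so by (\ref{nlp}) the
argument of $\bQ$ has norm $\|Q_0\|_2$. Using the Lipschitz estimate
twice gives the following.

\begin{corollary}
Let $r<\sqrt\pi$. On the set of off-diagonal $Q_0=\pm Q_0^*$ with
$\|Q_0\|_2\le r$, formula (\ref{ds}) defines $Q(t)$ for all real $t$, and
$Q_0\to Q(t)$ is Lipschitz in $L^2$ with a constant depending only on
$r$.
\end{corollary}

Two questions are suggested by the proof.
\begin{enumerate}
\item If Seo's constant $2/\pi$ is used in (\ref{small}), the proof gives
Theorem \ref{main} on the ball of radius $\pi/\sqrt2$. His extremal
functions show that the Neumann series goes no further. Indeed, with
$u=(1+|x|^4)^{-1/2}$ and $v=xu$, the pair $(u,v)\in L^4$ solves
(\ref{sys}) for $q^1=-|v|^2$ and $q^2=u^2$, and this potential has norm
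$\pi/\sqrt2$. How does $\bS$ behave near it?

\item Smallness was used only to invert $1-GV_Q$. For large $Q=Q^*$, the
corresponding bound is obtained in \cite[Theorem 1.1]{NRT} by profile
decompositions. Is there a direct proof by a weighted estimate like the
one in Lemma \ref{cauchy}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bar}
C.~B\"ar, \emph{Lower eigenvalue estimates for Dirac operators}, Math.
Ann. \textbf{293} (1992), 39--46.

\bibitem{BC}
R.~Beals and R.R. Coifman, \emph{The spectral problem for the
Davey--Stewartson and Ishimori hierarchies}, Nonlinear evolution
equations: Integrability and spectral methods, Manchester University
Press, 1988, pp.~15--23.

\bibitem{Brown}
R.M. Brown, \emph{Estimates for the scattering map associated to a
two-dimensional first order system}, J. Nonlinear Sci. \textbf{11}
(2001), 459--471; arXiv:math/0106134.

\bibitem{BU}
R.M. Brown and G.A. Uhlmann, \emph{Uniqueness in the inverse conductivity
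problem for nonsmooth conductivities in two dimensions}, Comm. Partial
Differential Equations \textbf{22} (1997), 1009--1027.

\bibitem{FA}
A.S. Fokas and M.J. Ablowitz, \emph{On the inverse scattering transform
of multidimensional nonlinear equations related to first-order systems in
the plane}, J. Math. Phys. \textbf{25} (1984), 2494--2505.

\bibitem{Hormander}
L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\bar\partial$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{JL}
Q.~Ji and L.~Lin, \emph{Eigenvalue estimates via H\"ormander's
$L^2$-method}, arXiv:1907.03214.

\bibitem{LiebHLS}
E.H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and
related inequalities}, Ann. of Math. (2) \textbf{118} (1983), 349--374.

\bibitem{LiebAmb}
E.H. Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner
distributions}, J. Math. Phys. \textbf{31} (1990), 594--599.

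\bibitem{LLYZ}
J.~Liu, Y.~Lu, X.~Yan and C.~Zhang, \emph{Time-frequency representations
on Lorentz spaces over locally compact Abelian groups}, arXiv:2509.23296.

\bibitem{NRT}
A.~Nachman, I.~Regev and D.~Tataru, \emph{A nonlinear Plancherel theorem
with applications to global well-posedness for the defocusing
Davey--Stewartson equation and to the inverse boundary value problem of
Calder\'on}, Invent. Math. \textbf{220} (2020), 395--451;
arXiv:1708.04759.

\bibitem{NB}
Z.~Nie and R.M. Brown, \emph{Estimates for a family of multi-linear
forms}, J. Math. Anal. Appl. \textbf{377} (2011), 79--87;
arXiv:1001.5090.

\bibitem{Perry}
P.A. Perry, \emph{Global well-posedness and long-time asymptotics for the
defocussing Davey--Stewartson II equation in $H^{1,1}(\C)$}, with an
appendix by M.~Christ, J. Spectr. Theory \textbf{6} (2016), 429--481;
arXiv:1110.5589.

\bibitem{PerryNotes}
P.A. Perry, \emph{Inverse scattering and global well-posedness in one and
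two space dimensions}, arXiv:1902.01009.

\bibitem{Seo}
J.~Seo, \emph{Sharp Dirac--Sobolev inequalities in low dimensions},
arXiv:2611.37607.

\bibitem{Stein}
E.M. Stein, \emph{Singular integrals and differentiability properties of
functions}, Princeton University Press, 1970.

\bibitem{Sung}
L.-Y. Sung, \emph{An inverse scattering transform for the
Davey--Stewartson II equations, I, II, III}, J. Math. Anal. Appl.
\textbf{183} (1994), 121--154, 289--325, 477--494.

\end{thebibliography}

\smallskip\noindent AMS subject classification: 37K10, 37K15

\smallskip\noindent Keywords: Scattering transform, Cauchy transform,
nonlinear Plancherel identity, Davey--Stewartson system

\end{document}
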